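# A short proof of the Brydges–Imbrie theorem on the four-dimensional hierarchical self-avoiding walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brydges and Imbrie proved that the Green's function of the weakly self-avoiding walk on the four-dimensional hierarchical lattice equals a free Green's function with an effective killing rate, up to a relative error of the order of the running coupling constant. The estimate holds in a complex sector of opening greater than $\pi$. We give a short, self-contained proof, with the same running couplings and sectors, for every scale factor $L\ge2$. It uses one recursion for a function of one complex variable. It needs no supersymmetry, no Feynman diagrams and no renormalisation of observables.

## 1. Introduction

### 1.1 The model

Fix an integer $L\ge2$ and put $n=L^4$, $B=1-1/n$. Let $\mathcal G=\bigoplus_{i\ge0}\mathbb Z_n$ and $\mathcal G_k=\{x: x_i=0\text{ for }i\ge k\}$. Put $N(x)=\min\{k:x\in\mathcal G_k\}$, and $|x|=L^{N(x)}$ for $x\ne0$. A *block* is a coset of $\mathcal G_1$. Deleting the coordinate $x_0$ labels the blocks by sites of $\mathcal G$.

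Let $Q_k$ average over cosets of $\mathcal G_k$. The hierarchical walk $\omega$ has generator $J-I$, where
$$J=(L^2-1)\sum_{k\ge1}L^{-2k}Q_k,\qquad I-J=\sum_{k\ge0}L^{-2k}(Q_k-Q_{k+1}).$$
Its jump rates are proportional to $|x-y|^{-6}$. Let $\tau_y$ be the time spent at $y$ up to time $t$. For $\operatorname{Re}\lambda\ge0$ and $\operatorname{Re}\beta>0$ define
$$G_\lambda(\beta,x)=\int_0^\infty e^{-\beta t}\,\mathbb E_0\Big(e^{-\lambda\sum_y\tau_y^2}\,\mathbf 1_{\omega(t)=x}\Big)\,dt. \tag{1}$$
In particular,
$$G_0(\beta,x)=\sum_{k\ge0}\frac{(Q_k-Q_{k+1})(0,x)}{L^{-2k}+\beta}, \tag{2}$$
which is analytic off the negative axis.

Define $G^M_\lambda$ by restricting (1) to walks that stay in $\mathcal G_M$. For $\operatorname{Re}\lambda>0$ it is entire in $\beta$, because $\sum_y\tau_y^2\ge t^2/n^M$. For $\operatorname{Re}\beta>0$ it tends to $G_\lambda$ as $M\to\infty$, by dominated convergence.

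### 1.2 The running couplings

Let $\Xi=\{\zeta\in\mathbb C^n:\sum_k\zeta_k=0\}$, with Lebesgue measure normalised by $\int_\Xi e^{-|\zeta|^2}d\zeta=1$. For $t\in\mathbb C$ and $\zeta\in\Xi$ put
$$z=\sqrt t/L,\qquad t_k=(z+\operatorname{Re}\zeta_k)^2+(\operatorname{Im}\zeta_k)^2,\qquad\text{so that}\quad \sum_kt_k=L^2t+|\zeta|^2. \tag{3}$$
Define the $n$-linear map
$$T(F_1,\dots,F_n)(t)=\int_\Xi\frac1n\sum_{i=1}^nF_i(t_i)\prod_{k\ne i}\big(-F_k'(t_k)\big)\,d\zeta. \tag{4}$$
The substitution $\zeta\to-\zeta$ shows that the sign of $z$ does not matter. We write $TF$ for $T(F,\dots,F)$, and similarly for other $n$-linear maps. Set
$$f_0(t)=e^{-(1+\beta_0)t-\lambda_0t^2},\qquad f_{j+1}(t)=e^{(L^2-1)t}\,Tf_j(t). \tag{5}$$
Section 2 shows that $f_j$ is entire and $f_j(0)=1$. The running couplings $\beta_j,\lambda_j$ are defined by
$$f_j(t)=e^{-(1+\beta_j)t}g_j(t),\qquad g_j(t)=e^{-\lambda_jt^2}+O(t^3). \tag{6}$$

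These are exactly the couplings of [BI2, §§3–4]. We check this only to compare statements. With $\tau(\phi)=\phi\bar\phi+(2\pi i)^{-1}d\phi\,d\bar\phi$, the definition there is (6) together with
$$e^{-\beta_{j+1}\tau(\phi)}g_{j+1}(\tau(\phi))=e^{-L^2\beta_j\tau(\phi)}\int_\Xi\prod_ke^{-(1+\beta_j)\tau(\zeta_k)}g_j\big(\tau(\phi/L+\zeta_k)\big).$$
Since $\sum_k\tau(\phi/L+\zeta_k)=L^2\tau(\phi)+\sum_k\tau(\zeta_k)$, this says
$$f_{j+1}(\tau(\phi))=e^{(L^2-1)\tau(\phi)}\int_\Xi\prod_kf_j\big(\tau(\phi/L+\zeta_k)\big).$$
Put $\phi=\sqrt t\ge0$ and drop $d\phi,d\bar\phi$. The integrand becomes $\prod_k\big(f_j(t_k)-f_j'(t_k)\pi^{-1}d^2\zeta_k\big)$. On $\Xi$, a product of $n-1$ of the forms $\pi^{-1}d^2\zeta_k$ equals $d\zeta/n$. This gives (5).

### 1.3 The theorem

Fix $b_\beta>0$ and $0<b_\lambda<\pi/2$ with $2b_\beta+\frac32b_\lambda<\frac32\pi$. This includes all the pairs used in [BI1, BI2], where $b_\beta>\pi/2$; one example is $(5\pi/8,\pi/8)$. Put
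$$\mathcal D_\beta=\{\beta\ne0:|\arg\beta|<b_\beta\},\qquad \mathcal D_\lambda=\{\lambda:0<|\lambda|<\delta,\ |\arg\lambda|<b_\lambda\}.$$

**Theorem.** *There are $\delta,C>0$, depending only on $L,b_\beta,b_\lambda$, such that the following holds for all $\lambda_0\in\mathcal D_\lambda$.*

*(a) There is exactly one $\beta_0=\beta^c(\lambda_0)$ for which $|\beta_j|<\frac12$ for all $j$. Its trajectory $(\beta_j^c,\lambda_j^c)$ satisfies $|\beta^c_j|\le C|\lambda_j^c|\to0$.*

*(b) For each $x$, the functions $G^M_{\lambda_0}(\beta_0,x)$ converge uniformly for $\beta_0\in\beta^c(\lambda_0)+\mathcal D_\beta$. Their limit $G_{\lambda_0}(\beta_0,x)$ is thus the analytic continuation of (1) to this domain. With $\hat\beta_j=\beta_j-\beta_j^c$ and $\beta_{\mathrm{eff},j}=L^{-2j}\hat\beta_j$,*
$$\big|G_{\lambda_0}(\beta_0,x)-G_0(\beta_{\mathrm{eff},N(x)},x)\big|\le C\,|\lambda_{N(x)}|\,\big|G_0(\beta_{\mathrm{eff},N(x)},x)\big|.$$

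### 1.4 Previous work and what is new

Brydges, Evans and Imbrie [BEI] treated the critical Green's function. Part (b) is Theorem 1.1 of Brydges and Imbrie [BI2], whose proof is written for large $L$. That proof takes the critical trajectory, the analysis of the coupling flow and the bounds on $G_0$ from [BI1], and several norm estimates from [BEI]. The lectures [BJS] explain the same method.

Later work [BBS, PS] treats the hierarchical $|\varphi|^4$ model with real parameters and large $L$. The two-point function in [PS] is again obtained from a flow of observables. I know of no other proof of the theorem.

The new contribution is the proof. It uses no estimate from these papers, and it simplifies the argument in four ways.

1. **One field scale.** A weighted supremum norm on functions of one variable replaces the small-field and large-field norms on differential forms. Large fields are handled by the identity in (3).
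2. **No diagrams.** On exponentials, $T$ takes a harmonic mean. The coefficients $2B$ and $8B$ in the flow follow from the independence of the mean and variance of a Gaussian sample.
3. **No observables.** A determinant identity expresses the Green's function through derivatives of the recursion (5) in the killing rate. Schwarz's lemma and Cauchy's estimate control these derivatives.
4. **No large $L$.** The contraction factor is $2L^{-2}\le\frac12$.

Our one-step error for $\lambda_j$ is $O(|\lambda_j|^{5/2})$. The auxiliary Proposition 6.1 of [BI2] has sharper one-step errors, which the theorem does not need and which we do not reprove.

Several ingredients have earlier sources. The rotation of contours is from [BI2], and the form of the flow asymptotics is from [BI1]. Writing self-repulsion as an imaginary random potential is classical; see [IM]. The harmonic-mean recursion is known for the hierarchical Anderson model; see [vSW] and its references. Bounds in complex strips go back to Gawędzki and Kupiainen [GK], and the selection of a critical point by nested sets to Bleher and Sinai [BS]. The weight $|t|^{-3}$ is the usual one in contraction proofs of the central limit theorem.

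**Conventions.** Constants in $C$, $O(\cdot)$ and $\asymp$ depend only on $L,b_\beta,b_\lambda$, and in Section 2 also on $r$. The number $\delta$ is chosen last.

## 2. The map $T$

### 2.1 A bound

For $r>0$ consider the parabolic region
$$\Pi_r=\{t:|t|-\operatorname{Re}t<r\}=\{z^2:2(\operatorname{Im}z)^2<r\}.$$
Let $\mathcal B_r$ be the space of analytic functions on $\Pi_r$ with finite norm
$$\|g\|_r=\sup_{t\in\Pi_r}(1+|t|)^{-3}e^{r|t|}|g(t)|.$$
For functions with $R(t)=O(t^3)$ at $0$ we also use $[R]_r=\sup_{\Pi_r}|t|^{-3}e^{r|t|}|R(t)|$. Schwarz's lemma on the disc $|t|<r/2$ gives $\|R\|_r\le[R]_r\le C\|R\|_r$.

**Lemma 1.** *Let $F_k\in\mathcal B_r$, $p_k\in\{0,1\}$ and $t\in\Pi_{3r}$. Then $\prod_kF_k^{(p_k)}(t_k)$ and its real $\zeta$-derivatives of order at most $6$ are bounded by*
$$C\,e^{-3r|t|-3r|\zeta|^2/4}\prod_k\|F_k\|_r .$$
*In particular, $T:\mathcal B_r^n\to\mathcal B_{3r}$ is bounded.*

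*Proof.* We have $z^2=t/L^2\in\Pi_{3r/4}$. This remains true after adding a real number to $z$ or a nonnegative number to $z^2$. Hence $t_k\in\Pi_{3r/4}$, and the disc of radius $r/8$ about $t_k$ lies in $\Pi_r$. The $\zeta$-derivatives of $t_k$ are $O(1+|t_k|)$.

Put $S=\sum_k|t_k|$. Cauchy's estimate bounds each quantity by $\prod_k\|F_k\|_r$ times $C(1+S)^Ce^{-rS}\le C'e^{-3rS/4}$. Finally, (3) gives
$$S\ge L^2\operatorname{Re}t+|\zeta|^2\ge4|t|+|\zeta|^2-3rL^2.\qquad\square$$

### 2.2 Rotation

Let $\Sigma=\{h\ne0:|2\arg h+\arg\lambda_0|<\pi/2\}$. This sector contains the positive axis and lies in the right half-plane. Call an entire function $f$ *admissible* if, for every $r$, the norm $\|f(h\,\cdot)\|_r$ is locally bounded in $h\in\Sigma$. The function $f_0$ is admissible, and multiplication by an exponential preserves admissibility.

If $f$ is admissible, then so is $Tf$, and
$$T\big(f(h\,\cdot)\big)(t)=(Tf)(ht)\qquad(h\in\Sigma). \tag{7}$$
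Indeed, by Lemma 1 the left side is analytic on $\Sigma\times\mathbb C$ and has locally bounded norms. For $h>0$, the identity follows by rescaling $\zeta$ by $\sqrt h$. It extends to $\Sigma$ by analyticity.

So every $f_j$ is admissible. The bounds are locally uniform in $\beta_0$, so $f_j(t)$ is entire in $(\beta_0,t)$.

### 2.3 Harmonic means

Write $H(X)=\big(\frac1n\sum_kX_k^{-1}\big)^{-1}$ for the harmonic mean of $X_1,\dots,X_n$.

**Lemma 2.** *If $\operatorname{Re}X_k>0$ and $F_k(t)=e^{-X_kt}$, then $T(F_1,\dots,F_n)(t)=e^{-L^2H(X)t}$ for $t\ge0$.*

*Proof.* By analyticity we may assume $X_k>0$. The minimum of $\sum_kX_k|z+\zeta_k|^2$ over $\Xi$ is $nHz^2=L^2Ht$, attained at $z+\zeta_k=zH/X_k$. By Cramer's rule, the compression of $\operatorname{diag}(X)$ to $\Xi$ has determinant
$$H^{-1}\prod_kX_k=\frac1n\sum_i\prod_{k\ne i}X_k.$$
The Gaussian integral therefore cancels the prefactor in (4). $\square$

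The function $e^{3t}f_0(t)$ is a Schwartz function on $\mathbb R$. By Fourier inversion, $f_0(t)=\int e^{-Xt}\rho(dX)$ for a complex measure $\rho$ on the line $\operatorname{Re}X=3$. It has total mass $1$, and $|\rho|$ has finite moments of all orders.

Attach a variable $X_{0,y}$ to each site $y$, and let $\langle\cdot\rangle$ denote integration against the product of copies of $\rho$. Only finitely many sites occur in any formula. Define
$$X_{j+1,y}=L^2H\big((X_{j,y'})_{y'\in\text{block }y}\big)-(L^2-1). \tag{8}$$

For $p\ge1$, inversion maps the half-plane $\operatorname{Re}X\ge p$ onto a closed disc less one boundary point, which is convex. So (8) preserves this half-plane. There we also have $|H|\le1/\operatorname{Re}(1/H)\le\max_k|X_k|^2$, so all moments stay finite. Lemma 2, Fubini's theorem and induction give
$$f_j(t)=\langle e^{-tX_{j,y}}\rangle\qquad(t\ge0). \tag{9}$$
In particular $f_j(0)=1$, and $\beta_j,\lambda_j$ are entire functions of $\beta_0$.

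## 3. One step

### 3.1 Choice of constants

By the hypothesis on $b_\beta,b_\lambda$, we can fix $0<\chi<1/100$ such that
$$\theta:=\frac\pi4-\frac{b_\lambda}2-\chi>0,\qquad b_\beta+\frac{b_\lambda}4-\theta\le\frac\pi2-2\chi .$$
Put $\alpha=e^{-i\theta}\in\Sigma$, $\eta=\sin\chi$ and
$$\mathcal C=\{w\ne0:\operatorname{Re}w\ge\eta|w|\}=\{w\neq0:|\arg w|\le\pi/2-\chi\}.$$
If $|w|\le\eta$, then $|\arg(1+w)|\le\chi$, and hence
$$\begin{aligned}\alpha^2\lambda(1+w)&\in\mathcal C&&\text{if }|\arg\lambda|\le b_\lambda,\\ \alpha u(1+w)&\in\mathcal C&&\text{if }-b_\lambda/4\le\arg u\le b_\beta+b_\lambda/4.\end{aligned} \tag{10}$$

Let $\mu\in\mathcal C$ with $|\mu|=1$. On $\Pi_{2r}$ we have $\big|t-|t|\big|^2\le4r|t|$, so $\operatorname{Re}(\mu t^2)\ge\eta|t|^2-4\sqrt r\,|t|^{3/2}$. We can therefore fix $r>0$ so small that, for all such $\mu$,
$$\sup_{t\in\Pi_{2r}}e^{2r|t|}\,|e^{-B\mu t^2}|\le2. \tag{11}$$
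Write $\gamma(t)=e^{-\mu t^2}$. Its norms are bounded uniformly in these $\mu$.

### 3.2 Expansion

For $\varepsilon\in\mathcal C$ with $|\varepsilon|\le1$, define
$$T_\varepsilon(F_1,\dots,F_n)=e^{L^2t/\varepsilon}\,T(e^{-t/\varepsilon}F_1,\dots,e^{-t/\varepsilon}F_n).$$
By (3), this equals
$$\int_\Xi\frac1n\sum_iF_i(t_i)\prod_{k\ne i}(F_k-\varepsilon F_k')(t_k)\;\varepsilon^{1-n}e^{-|\zeta|^2/\varepsilon}\,d\zeta. \tag{12}$$

**Lemma 3.** *As bounded $n$-linear maps $\mathcal B_r^n\to\mathcal B_{3r}$,*
$$T_\varepsilon=A_0+\varepsilon A_1+\varepsilon^2A_2+O(|\varepsilon|^3),$$
*where the $A_p$ do not depend on $\varepsilon$. Moreover $A_0F(t)=F(t/L^2)^n$ and, with $b=2BL^2\mu$,*
$$A_0\gamma=\gamma,\qquad A_1\gamma=-bt\,\gamma,\qquad A_2\gamma=\big(\tfrac12b^2+8B\mu^2\big)t^2\gamma .$$

*Proof.* In (12), expand the products of the $F_k$ and $F_k'$ in $\zeta$ to order $5$. Odd terms integrate to zero. A monomial of degree $2p$ integrates to a constant times $\varepsilon^p$. By Lemma 1 and $\operatorname{Re}(1/\varepsilon)\ge\eta/|\varepsilon|$, the remainder contributes $O(|\varepsilon|^3)$ in norm.

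This proves the expansion and the formula for $A_0$. It also shows that $A_p$ is a differential operator in $t_1,\dots,t_n$, applied to $\prod_kF_k(t_k)$ at $t_k=t/L^2$. Such an operator is determined by its symbol, which we find by taking $F_k(t)=e^{-w_kt}$ with $w_k>r$.

Put $\bar w=\frac1n\sum_kw_k$ and $v_p=\frac1n\sum_k(w_k-\bar w)^p$. Expanding the harmonic mean about $a=\varepsilon^{-1}+\bar w$ gives
$$H(\varepsilon^{-1}+w)=a-\frac{v_2}a+\frac{v_3}{a^2}+O(a^{-3})=\varepsilon^{-1}+\bar w-\varepsilon v_2+\varepsilon^2(\bar wv_2+v_3)+O(\varepsilon^3).$$
Put $y=L^2t$. By Lemma 2, the values of $A_1$ and $A_2$ on these exponentials are
$$yv_2\,e^{-y\bar w}\qquad\text{and}\qquad\big(\tfrac12y^2v_2^2-y\bar wv_2-yv_3\big)e^{-y\bar w}. \tag{13}$$
Symbols are polynomials in $w$, so the differential operators satisfy (13) for all $w$.

Since $A_p\gamma/\gamma$ is a polynomial in $\mu$, we may compute it for $\mu=-\sigma^2/2<0$. Then $\gamma(t)=Ee^{-wt}$ with $w\sim N(0,\sigma^2)$, so we average (13) over independent Gaussians $w_k$. The mean $\bar w$ is independent of $(v_2,v_3)$, and
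$$Ev_2=B\sigma^2,\qquad\operatorname{Var}v_2=2B\sigma^4/n,\qquad Ev_3=0,$$
$$Ee^{-y\bar w}=\gamma,\qquad E\big(-y\bar we^{-y\bar w}\big)=\sigma^2t^2\gamma .$$
As $y^2=nt^2$, we get $A_1\gamma=-bt\gamma$ and $A_2\gamma=(\frac12b^2+2B\sigma^4)t^2\gamma$. $\square$

### 3.3 The one-step estimate

Let $f$ be admissible, put $f_+=e^{(L^2-1)t}Tf$, and suppose $f(0)=f_+(0)=1$. Define $\beta,\lambda,g$ and $\beta_+,\lambda_+,g_+$ as in (6). For $\lambda\ne0$ put
$$h=\alpha|\lambda|^{-1/2},\qquad\mu=\lambda h^2,\qquad R(t)=g(ht)-e^{-\mu t^2},\qquad c=\frac1{1+|\beta|}.$$
Call $f$ *good* if

- **(G1)** $\operatorname{Re}\big(\alpha(1+\beta)\big)\ge\frac1{10}+\eta|\beta|$;
- **(G2)** $\alpha^2\lambda\in\mathcal C$ and $|\lambda|\le2\delta$;
- **(G3)** $[R]_r\le K|\lambda|$.

**Proposition 4.** *There is a constant $K$ such that, for small $\delta$ and every good $f$, the function $f_+$ satisfies (G3) and*
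$$\beta_+=L^2\Big(\beta+\frac{2B\lambda}{1+\beta}\Big)+O(c|\lambda|^2),\qquad\lambda_+=\lambda-\frac{8B\lambda^2}{(1+\beta)^2}+O(c|\lambda|^{5/2}). \tag{14}$$

*Proof.* Within this proof, constants do not depend on $K$. We take $K\ge1$, and then $\delta$ so small that $K^2|\lambda|\le1$.

Put $\varepsilon=1/((1+\beta)h)$. By (G1), $\varepsilon\in\mathcal C$ and $|\varepsilon|\le c|\lambda|^{1/2}/\eta$. Since $f(ht)=e^{-t/\varepsilon}(\gamma+R)(t)$, equation (7) gives
$$f_+(ht)=e^{-(1+L^2\beta)ht}F(t),\qquad F:=T_\varepsilon(\gamma+R).$$
By Lemma 3 and multilinearity,
$$F=A_0(\gamma+R)+\varepsilon A_1\gamma+\varepsilon^2A_2\gamma+O(K|\varepsilon\lambda|)\quad\text{in }\mathcal B_{3r}. \tag{15}$$

*The couplings.* Write $\log F(t)=-\nu t-\tilde\mu t^2+O(t^3)$, so that $\beta_+=L^2\beta+\nu/h$ and $\lambda_+=\tilde\mu/h^2$. We have $A_0(\gamma+R)=\gamma+O(t^3)$ at $0$. The first two Taylor coefficients of (15) therefore give
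$$\nu=\varepsilon b+O(K|\varepsilon\lambda|),\qquad\tilde\mu=\mu-8B\varepsilon^2\mu^2+O(K|\varepsilon\lambda|).$$
Once $K$ is fixed, this is (14).

*The remainder.* The part of $A_0(\gamma+R)$ that is linear in $R$ is
$$S(t)=nR(t/L^2)\,e^{-B\mu t^2}.$$
By (11),
$$[S]_{2r}\le2nL^{-6}[R]_r\le\tfrac12K|\lambda|.$$
The quantities $|\varepsilon|^2$, $K|\varepsilon\lambda|$ and $(K|\lambda|)^2$ are all $O(|\lambda|)$. Thus $\tilde\mu=\mu+O(|\lambda|)$, and (15) gives
$$F=(1-\nu t)\gamma+S+O(|\lambda|)\quad\text{in }\mathcal B_{3r},\qquad\|S\|_{3r}=O(K|\lambda|).$$
As a multiplication operator $\mathcal B_{3r}\to\mathcal B_{2r}$, we have $e^{\nu t}=1+\nu t+O(|\nu|^2)$, and $\nu=O(|\varepsilon|)$. Hence
$$\tilde R:=e^{\nu t}F-e^{-\tilde\mu t^2}=S+O(|\lambda|)\quad\text{in }\mathcal B_{2r}.$$
Both $\tilde R$ and $S$ are $O(t^3)$ at $0$. So $[\tilde R]_{2r}\le(\frac12K+C_0)|\lambda|$, with $C_0\ge1$ independent of $K$.

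The remainder of $f_+$ is $R_+(t)=\tilde R(qt)$, where $q=|\lambda/\lambda_+|^{1/2}=1+O(\delta)$. Since $\frac12\le q\le2$,
$$[R_+]_r\le q^3[\tilde R]_{2r}\le q^5\big(\tfrac12K+C_0\big)|\lambda_+|.$$
Take $K=4C_0$ and then $\delta$ small. $\square$

## 4. The flow

Put $\ell_j=(\lambda_0^{-1}+8Bj)^{-1}$. Then $|\arg\ell_j|\le b_\lambda$, the sequence $|\ell_j|$ decreases, and $|\ell_j|^{-1}\asymp|\lambda_0|^{-1}+j$. Consequently
$$\sum_{i\le j}|\ell_i|^{1/2}\le C|\ell_j|^{-1/2},\qquad\sum_{i\ge0}|\ell_i|^{3/2}\le C\sqrt\delta. \tag{16}$$

Call $f$ *safe* if it satisfies (G3), if $|\lambda/\ell_i-1|\le\eta/2$ for some $i$, and if either $|\beta|\le\frac12$ or $\alpha\beta\in\mathcal C$. In both cases $\operatorname{Re}(\alpha(1+\beta))\ge\frac15+\eta|\beta|$, because $\operatorname{Re}\alpha>2^{-1/2}$ and $\eta<1/100$. Together with (10), this shows:

> $(\ast)$ A safe $f$ is good. Moreover, (G1) and (G2) remain true for $\beta+w$ and $\lambda(1+w')$ whenever $|w|,|w'|\le\eta/4$.

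Let $c_j=(1+|\beta_j|)^{-1}$, and let $m=m(\beta_0)\le\infty$ be the first $j$ with $|\beta_j|\ge\frac12$.

**Proposition 5.** *Part (a) of the theorem holds. If $\hat\beta_0\ne0$ and $0\le\arg\hat\beta_0<b_\beta$, then $m<\infty$, every $f_j$ is safe, and*
$$\lambda_j=\ell_{j\wedge m}\big(1+O(\sqrt\delta)\big),\qquad\hat\beta_j=L^{2j}\hat\beta_0\Big(\frac{\ell_{j\wedge m}}{\lambda_0}\Big)^{1/4}\big(1+O(\sqrt\delta)\big), \tag{17}$$
$$\beta_j=\hat\beta_j+O(|\lambda_j|),\qquad\hat\beta_{j+1}=L^2\hat\beta_j\big(1+O(c_j|\lambda_j|)\big). \tag{18}$$

*Proof.* **Step 1: up to scale $m$.** Let $\beta_0\in\mathbb C$ be arbitrary and let $j\le m$ be finite. Suppose that, for all $i<j$, the function $f_i$ satisfies (G3) and $|\lambda_i/\ell_i-1|\le\eta/2$. These $f_i$ are safe, so (14) applies to them and $f_j$ satisfies (G3). (For $j=0$ the remainder is zero.)

By (14), $|\beta_i|\le L^{-2}|\beta_{i+1}|+C|\ell_i|$. Iterating backwards from $|\beta_{j-1}|<\frac12$ gives
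$$|\beta_i|\le L^{-2(j-1-i)}+C|\ell_i|\qquad(i<j). \tag{19}$$
Also by (14), $\lambda_{i+1}^{-1}-\lambda_i^{-1}=8B+O(|\beta_i|+|\ell_i|^{1/2})$. Summing, with (16) and (19), gives $\lambda_j^{-1}=\ell_j^{-1}+O(|\ell_j|^{-1/2})$, that is,
$$\lambda_j=\ell_j\big(1+O(|\ell_j|^{1/2})\big). \tag{20}$$
For small $\delta$ this closes the induction. So (G3), (19) and (20) hold for all finite $j\le m$.

**Step 2: the critical point.** Let $\mathbb D=\{u:|u|<\frac12\}$ and $U_j=\{\beta_0:m>j\}$. We claim that $\beta_j:U_j\to\mathbb D$ is an analytic bijection. This is clear for $j=0$.

Given the claim for $j$, the function $\Phi_j=\beta_{j+1}\circ\beta_j^{-1}$ is analytic on $\mathbb D$. By (14) and (20),
$$\Phi_j(u)=L^2\Big(u+\frac{2B\ell_j}{1+u}\Big)+e_j(u),\qquad|e_j|\le C|\ell_j|^{3/2}. \tag{21}$$
For $w\in\mathbb D$ and $\frac14\le|u|<\frac12$ we have $|L^2u-w|>\frac12>|\Phi_j(u)-L^2u|$. By Rouché's theorem, $\Phi_j(u)=w$ has exactly one solution in $\mathbb D$, and it satisfies $|u|<\frac14$. This proves the claim for $j+1$, and shows that $U_{j+1}$ has compact closure in $U_j$.

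Hence there is a point $\beta^c\in\bigcap_jU_j$. Letting $j\to\infty$ in (19) gives $|\beta_i^c|\le C|\ell_i|$.

Now take any $\beta_0$ and any $i<m$. By Schwarz's lemma, $|e_i(\beta_i)-e_i(\beta^c_i)|\le C|\ell_i|^{3/2}|\hat\beta_i|$. Also $(\ell_{i+1}/\ell_i)^{1/4}=1-2B\ell_i+O(|\ell_i|^2)$. Subtracting (21) at $\beta_i^c$ from (21) at $\beta_i$ therefore gives
$$\hat\beta_{i+1}=L^2\hat\beta_i\Big(\frac{\ell_{i+1}}{\ell_i}\Big)^{1/4}\Big(1+O\big(|\ell_i\beta_i|+|\ell_i|^{3/2}\big)\Big). \tag{22}$$
By (16) and (19), these errors have sum $O(\sqrt\delta)$. Thus (17) holds for finite $j\le m$, and (18) holds for $j<m$.

If $\hat\beta_0\ne0$, then $L^{2j}\hat\beta_0(\ell_j/\lambda_0)^{1/4}$ is unbounded, so $m<\infty$. This gives uniqueness of $\beta^c$ and completes (a).

**Step 3: beyond scale $m$.** Assume now $\hat\beta_0\neq0$ and $0\le\arg\hat\beta_0<b_\beta$. We have $\beta_m=\hat\beta_m(1+O(\delta))$ and $|\arg(\ell_m/\lambda_0)|\le b_\lambda$. Suppose that, for $m\le i<j$, the function $f_i$ satisfies (G3) and the ratios
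$$\frac{\beta_i}{L^{2(i-m)}\beta_m},\qquad\frac{\lambda_i}{\lambda_m}$$
are within $\eta/4$ of $1$. By (10) and (17) at scale $m$, we have $\alpha\beta_i\in\mathcal C$, and $f_i$ is safe. So $f_j$ satisfies (G3).

By (14), step $i$ changes each ratio by a factor $1+O(\delta c_i)$, and $c_i=O(L^{-2(i-m)})$. Both ratios are therefore $1+O(\delta)$ at scale $j$. This closes the induction and proves (17).

Finally, let $j\ge m$. Then $|\beta_j^c|\le C|\ell_m|\le C'|\lambda_j|$, so (14) gives $\hat\beta_{j+1}-L^2\hat\beta_j=O(|\lambda_j|)$. Since $|\hat\beta_j|\asymp1/c_j$, this proves (18). $\square$

By (10), (17) and (18), we also have
$$\alpha\hat\beta_j\in\mathcal C,\qquad c_j\asymp\frac1{1+|\hat\beta_j|},\qquad|\lambda_k|\le C|\lambda_j|\ \text{ and }\ c_k\le Cc_j\quad\text{for }k\ge j-1. \tag{23}$$

## 5. The Green's function

### 5.1 An exact formula

Let $J_M$ be the restriction of the matrix $J$ to $\mathcal G_M$. It is real symmetric with norm at most $1$, and $J_0$ is the number $\kappa=(L^2-1)/(L^6-1)\le1/21$.

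Fix $M$. For $k\le M$, regard $X_k$ from (8) as a diagonal matrix on $\mathcal G_{M-k}$ and put
$$W_k=X_k-J_{M-k}.$$
Since $\operatorname{Re}X_k\ge2$, we have $\|W_k^{-1}\|\le1$.

A walk of duration $t$ in $\mathcal G_M$ has weight $e^t\prod_yf_0(\tau_y)=\langle e^{t-\sum_yX_{0,y}\tau_y}\rangle$ in (1). By the Feynman–Kac formula and Fubini's theorem,
$$G^M(x):=G^M_{\lambda_0}(\beta_0,x)=\langle W_0^{-1}(0,x)\rangle .$$

Let $P:\mathbb C^{\mathcal G_{M-k-1}}\to\mathbb C^{\mathcal G_{M-k}}$ be the isometry sending the unit vector at $y$ to $n^{-1/2}$ times the indicator of block $y$. The definition of $J$ gives
$$J_{M-k}=PYP^*,\qquad Y=1-L^{-2}+L^{-2}J_{M-k-1}.$$
The diagonal matrix $H=(P^*X_k^{-1}P)^{-1}$ consists of the harmonic means over blocks, so $H-Y=L^{-2}W_{k+1}$. The identities $W_kX_k^{-1}PH=P(H-Y)$ and $\det W_k=\det X_k\det(1-H^{-1}Y)$ now give
$$P^*W_k^{-1}P=L^2W_{k+1}^{-1},\qquad\det W_k=\frac{\det X_k}{\det(X_{k+1}+L^2-1)}\det W_{k+1}. \tag{24}$$

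Iterate the first identity $j$ times and average. Translation invariance gives
$$\sum_{y\in\mathcal G_j}G^M(y)=L^{2j}D_j^M,\qquad D_j^M:=\langle W_j^{-1}(0,0)\rangle=n^{j-M}\langle\operatorname{tr}W_j^{-1}\rangle. \tag{25}$$

Fix $j$. For $|s|<1$ and $k\ge j$, define $X_k(s)$ by starting (8) from $X_j(s)=X_j+s$. These variables have real part at least $2$. For $a\in\{0,\,L^2-1,\,-\kappa\}$ put
$$d_k(a)=\frac d{ds}\Big|_{s=0}\big\langle\log(X_{k,0}(s)+a)\big\rangle .$$
This does not depend on $M$. The integrand is analytic in $s$ and polynomially bounded in the $X_{0,y}$, so we may differentiate under the integral.

The trace of $W_j^{-1}$ is the logarithmic derivative of $\det(W_j+s)$ at $s=0$. Iterating the second identity in (24) therefore gives
$$D_j^M=\sum_{k=j}^{M-1}n^{j-k}\Big(d_k(0)-\frac1n\,d_{k+1}(L^2-1)\Big)+n^{j-M}d_M(-\kappa). \tag{26}$$

### 5.2 Estimating the terms

Let $\hat\beta_0\in\mathcal D_\beta$. Conjugating $(\beta_0,\lambda_0)$ conjugates every quantity in the theorem, so we may assume $\arg\hat\beta_0\ge0$. Fix $x$ and put
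$$N=N(x),\qquad u_k=L^{2k}\beta_{\mathrm{eff},N}=L^{2(k-N)}\hat\beta_N.$$

**Lemma 6.** *Let $j\in\{N-1,N\}$ and $k\ge j\ge0$. Then*
$$d_k(a)=\frac{L^{2(k-j)}}{1+a+u_k}+O\big(|\lambda_j|\,c_j^2\,L^{3(k-j)}\big).$$

*Proof.* As in Section 2, the functions $f_k(t;s)=\langle e^{-tX_{k,0}(s)}\rangle$ are obtained by starting (5) from $e^{-st}f_j(t)$. They are admissible, and their couplings $\beta_k(s),\lambda_k(s)$ are analytic in $s$.

*The perturbed flow.* Let $\Delta_k$ be the disc $|s|<\frac\eta4L^{-3(k-j)}$. We claim that, on $\Delta_k$, the function $f_k(\cdot\,;s)$ satisfies (G3) and
$$|\beta_k(s)-\beta_k|\le\eta/4,\qquad|\lambda_k(s)/\lambda_k-1|\le\eta/4 .$$
By $(\ast)$, it is then good.

The claim holds for $k=j$, since $\beta_j(s)=\beta_j+s$ and $g_j$ is unchanged. Suppose it holds for $k$. On $\Delta_k$, Proposition 4 gives (G3) at scale $k+1$, and bounds both deviations at that scale by $L^2\eta/4+C\delta\le L^3\eta/4$. The deviations vanish at $s=0$, so Schwarz's lemma proves the claim on $\Delta_{k+1}$.

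By (14) and (23), $\beta_{k+1}(s)-L^2\beta_k(s)=O(|\lambda_j|c_j)$ on $\Delta_k$. Cauchy's estimate gives $\beta_{k+1}'(0)=L^2\beta_k'(0)+O(|\lambda_j|c_jL^{3(k-j)})$. Since $\beta_j'(0)=1$,
$$\beta_k'(0)=L^{2(k-j)}+O\big(|\lambda_j|c_jL^{3(k-j)}\big). \tag{27}$$

*The logarithm.* For $h>0$, Frullani's integral gives
$$\big\langle\log(X_{k,0}(s)+a)\big\rangle=\int_0^\infty\big(e^{-ht}-e^{-aht}f_k(ht;s)\big)\frac{dt}t .$$
By admissibility the right side is analytic in $h\in\Sigma$, so we may take $h=\alpha$. Since $a\ge-1/21$, every $\beta$ satisfying (G1) obeys
$$\operatorname{Re}\big(\alpha(1+a+\beta)\big)\ge\eta(1+|\beta|). \tag{28}$$
For $s\in\Delta_k$, the integral therefore equals
$$\log\big(\alpha(1+a+\beta_k(s))\big)-\log\alpha+\int_0^\infty e^{-\alpha(1+a+\beta_k(s))t}\big(1-g_k(\alpha t;s)\big)\frac{dt}t .$$
By (G2) and (G3), $|1-g_k(\alpha t;s)|\le C|\lambda_k|t^2$ for $t\ge0$. By (28) and (23), the last integral is $O(|\lambda_j|c_j^2)$ on $\Delta_k$. Cauchy's estimate and (27) now give
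$$d_k(a)=\frac{L^{2(k-j)}}{1+a+\beta_k}+O\big(|\lambda_j|c_j^2L^{3(k-j)}\big).$$

*Replacing $\beta_k$ by $u_k$.* By (18) and (23), $\hat\beta_k/u_k$ is a product of at most $k-j+1$ factors $1+O(|\lambda_j|c_j)$. Hence
$$|\beta_k-u_k|\le C|\lambda_j|\big(1+c_jL^{k-j}|u_k|\big).$$
Since $\alpha u_k\in\mathcal C$, inequality (28) applies to $u_k$ as well as to $\beta_k$. Both $c_k$ and $(1+|u_k|)^{-1}$ are $O(c_j)$. Therefore
$$\Big|\frac1{1+a+\beta_k}-\frac1{1+a+u_k}\Big|\le\frac{Cc_k|\beta_k-u_k|}{1+|u_k|}\le C|\lambda_j|c_j^2L^{k-j}.\qquad\square$$

### 5.3 Proof of part (b)

Insert Lemma 6 into (26). Since $n=L^4$, the $k$th summand is $O(L^{j-k})$ and the last term is $O(L^{j-M})$. So $D_j^M$ converges as $M\to\infty$, uniformly in $\beta_0$. As $u_{k+1}=L^2u_k$, the limit is
$$\sum_{k\ge j}\frac{BL^{-2(k-j)}}{1+u_k}+O(|\lambda_j|c_j^2).$$
By (2), the sum equals $L^{-2j}\sum_{y\in\mathcal G_j}G_0(\beta_{\mathrm{eff},N},y)$. With (25) and (23), this shows that
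$$\lim_{M\to\infty}\sum_{y\in\mathcal G_j}\big(G^M(y)-G_0(\beta_{\mathrm{eff},N},y)\big)=O\big(L^{2N}|\lambda_N|c_N^2\big) \tag{29}$$
for $j=N$, and also for $j=N-1$ when $N\ge1$.

By symmetry, $G^M(y)$ and $G_0(\beta,y)$ depend on $y$ only through $N(y)$. If $N\ge1$, subtract the two cases of (29) and divide by $|\mathcal G_N\setminus\mathcal G_{N-1}|=BL^{4N}$. If $N=0$, use (29) directly. In either case $G^M(x)$ converges uniformly on $\beta^c+\mathcal D_\beta$, its limit is analytic, and
$$\big|G_{\lambda_0}(\beta_0,x)-G_0(\beta_{\mathrm{eff},N},x)\big|\le C|\lambda_N|\,L^{-2N}c_N^2. \tag{30}$$

It remains to bound $G_0$ from below. With $u=\hat\beta_N$, formula (2) reads
$$G_0(\beta_{\mathrm{eff},N},x)=\begin{cases}\displaystyle B\sum_{i\ge0}\frac{n^{-i}}{L^{-2i}+u},&x=0,\\[4mm]\displaystyle\frac{BL^{-2N}}{L^2+u}\sum_{i\ge0}\frac{n^{-i}(L^2-L^{-2i})}{L^{-2i}+u},&x\ne0.\end{cases}$$
In each sum, all terms have arguments between $0$ and $-\arg u$. Since $\alpha u\in\mathcal C$, we have $|\arg u|<3\pi/4$. The modulus of each sum is therefore at least $\cos(3\pi/8)$ times that of its first term. By (23),
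$$|G_0(\beta_{\mathrm{eff},N},x)|\ge C^{-1}L^{-2N}c_N^2 .$$
Together with (30), this proves the theorem. $\blacksquare$
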